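# Inverse Nonlinear Scattering via Triples of Light Rays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Hintz, Sá Barreto, Uhlmann and Zhang that the scattering operator of a semilinear wave equation determines a globally hyperbolic metric up to conformal diffeomorphism.

**Contents.** 1. Introduction. 2. The forward problem. 3. Preliminaries. 4. Nonlinear interaction of Gaussian beams. 5. Reconstruction of the skies and the metric.

## 1. Introduction

A scattering operator takes the incoming profile of a wave to its outgoing profile, and the inverse problem asks what this operator reveals about the medium. For linear waves on a time-dependent spacetime, no general uniqueness theorem is available. Nonlinear waves carry more information, because they affect one another where they meet.

Kurylev, Lassas and Uhlmann [8] used this effect to recover a conformal class from local measurements. Their method was extended to power series nonlinearities in [11] and to separated sources and receivers in [3]. For scattering data, Alexakis, Isozaki, Lassas and Tyni [1] treat powers $u^m$, $m\ge4$, by a reduction to local measurements. Hintz, Sá Barreto, Uhlmann and Zhang [5] treat general analytic nonlinearities. Their proof combines paired Lagrangian distributions, a three-to-one scattering relation, light observation sets, and a layer stripping procedure for caustics. We prove their theorem without these tools.

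The setting is that of [5]. Let $M_{\mathrm e}=(-1,1)_T\times\mathbb R^3_X$ carry a smooth globally hyperbolic metric
$$g=-\beta(T,X)\,dT^2+\kappa(T,X),$$
where $\beta>0$ and $\kappa$ is a family of Riemannian metrics. Put
$$M=\{|T|+|X|<1\},\qquad S_\pm=\{\pm T+|X|=1,\ 0<|X|<1\}.$$
The rest of $\partial M$ consists of the points $i_\pm=(\pm1,0)$ and the sphere $R=\{T=0,\ |X|=1\}$.

**Assumption 1.1.**

- The metric extends smoothly to $i_\pm$.
- One has $S_\pm=\partial J^\mp(i_\pm)\cap I^\pm(i_\mp)\setminus\{i_\pm\}$. These hypersurfaces are simply characteristic for $\Box_g=\operatorname{div}\nabla$ and contain no cut points of $i_\pm$.
- Every null geodesic in $M$ reaches $S_-$ in the past and $S_+$ in the future.

Consider the problem
$$\Box_gu+F(\cdot,u)=0\ \text{ in }M,\qquad u|_{S_-}=u_-. \tag{1.1}$$
Here $F$ is real and smooth. Smoothness is understood up to $S_\pm\cup R$, as is implicit in the construction of the scattering operator in [5]. The hypothesis on $F$ in that paper is
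$$F(q,u)=\sum_{m\ge2}\beta_m(q)u^m,\quad\text{and at each }q\in M\text{ some }\beta_m(q)\neq0. \tag{1.2}$$

For $\rho\in(0,1)$ set $\tau=(1+\rho)/2$ and $S_{\pm,\rho}=S_\pm\cap\{|T|<\tau\}$. Let $D(\rho)$ be a sufficiently small open ball about $0$ in the space of $H^k$ data supported in $S_{-,\rho}$, where $k\ge3$. The scattering operator is the collection of maps
$$\mathcal N:D(\rho)\ni u_-\longmapsto u|_{S_{+,\rho}},\qquad 0<\rho<1 .$$

**Theorem 1.2** ([5, Theorem 1.2]). *For $j=1,2$, let $g^{(j)}$ satisfy Assumption 1.1 and let $F^{(j)}$ satisfy (1.2). Suppose that $\mathcal N^{(1)}=\mathcal N^{(2)}$ on each $D(\rho)$. Then*
$$\Psi^*g^{(1)}=e^{2\omega}g^{(2)}$$
*for some smooth diffeomorphism $\Psi:M\to M$ and some $\omega\in C^\infty(M)$.*

Analyticity plays no role in our argument, which gives the following stronger statement.

**Theorem 1.3.** *Theorem 1.2 remains true if (1.2) is replaced by the following condition: $F(\cdot,0)=\partial_uF(\cdot,0)=0$, and for a dense set of $q\in M$ the function $F(q,\cdot)$ does not vanish identically on any neighborhood of $0$.*

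The proof has three steps.

1. We linearize at an arbitrary small solution $u$ and send in one Gaussian beam. This matches the light rays of the two metrics and shows that $\int_\gamma\partial_uF(\cdot,u)\,ds$ is the same along matched rays.
2. We differentiate this identity in the directions of two more beams. It follows that if three rays have exactly one common point, then their partners have a common point.
3. Among the rays through a given point, we consider one that enters $M$ last. A maximality argument shows that the partners of all rays through the point pass through a single point. This defines $\Psi$ on all of $M$ at once, whether or not there are caustics.

Several ingredients come from earlier work. Linearization at nonzero solutions was used for scattering in [17], and line integrals of a nonlinearity appear as phase shifts in [16]. Recovering the scattering relation and the ray transform of a potential from beams is standard; see [13] and also [4]. The expansion in Lemma 4.3 is a case of the interaction calculus of Lassas, Liimatainen, Pohjola and Tyni [10]. Extremal rays and shortcut arguments are used in [8, 3]. The final passage from rays to a conformal map is a form of Low's reconstruction theorem [2]; compare [6, 9]. The contribution here is the criterion of Proposition 4.4, which needs no condition on cut points or on linear dependence of the rays, and its use in Proposition 5.1. No result of [5] is used.

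## 2. The forward problem

Let $x=1+T-|X|$. On $S_-\cup R$, the vector field $\nu=-\nabla x$ is null, future directed and tangent to $\{x=0\}$. Its integral curves, the generators of $S_-$, are null pregeodesics ending on $R$.

Along a causal curve parametrized by $T$ we have $dx/dT\ge1-\beta^{1/2}\big|d|X|\big|_\kappa$. The right side vanishes on $S_-\cup R$, so it is at least $-C|x|$ nearby when $T\le0$. Gronwall's inequality gives:

**(C)** *A future directed causal curve starting in $\{x>0\}$ never meets $S_-\cup R$.*

By (C) and its time reverse, no causal curve joins a point of $M$ to a point of $R$.

Fix $\rho$, and hence $\tau$. Put $K=\overline M\cap\{|T|\le\tau\}$ and $S=\overline{S_-}\cap K$. Let $\mathcal E(K)$ and $\mathcal E(S)$ be the Fréchet spaces of smooth functions on these sets that vanish to infinite order at $T=-\tau$. We need only the following standard facts.

**Proposition 2.1.**

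*(a) For $V\in C^\infty(K)$, the map $v\mapsto((\Box_g+V)v,\,v|_S)$ is a topological isomorphism $\mathcal E(K)\to\mathcal E(K)\times\mathcal E(S)$.*

*(b) For real data $h\in\mathcal E(S)$, problem (1.1) has at most one solution $u_h\in\mathcal E(K)$. If $u_h$ exists and $f_1,f_2\in\mathcal E(S)$ are real, then $u_{h+\epsilon_1f_1+\epsilon_2f_2}$ exists for small $\epsilon\in\mathbb R^2$ and depends smoothly on $\epsilon$.*

*Proof.* Uniqueness follows from the energy estimate on $K\cap\{T\le t\}$. The flux through $S_+$ has the favorable sign, and the flux through $S$ involves only the data.

For existence we use Rendall's reduction to a Cauchy problem [15]. Both equations have the form $\Box_gu+G(\cdot,u)=0$. In the coordinates $(x,T,X/|X|)$, the coefficient of $\partial_x^2$ in $\Box_g$ vanishes on $S$. Applying $\partial_x^{k-1}$ to the equation therefore expresses $(-2\nu+c_k)\,\partial_x^ku|_S$, with $c_k$ smooth, through the functions $\partial_x^ju|_S$, $j<k$, and their tangential derivatives. Solve these linear ODEs along the generators, with zero initial values at $T=-\tau$. Borel's lemma then gives $U\in\mathcal E(K)$ with the prescribed data such that $r=\Box_gU+G(\cdot,U)$ vanishes to infinite order on $S$. In case (b) we can take $U$ smooth in $\epsilon$ and equal to $u_h$ at $\epsilon=0$.

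Extend $U$, $G$ and $r$ smoothly to $[-\tau,\tau]\times\mathbb R^3$, with compact support in $X$ and with $r=0$ in $\{x\le0\}$. In case (b), keep $r=0$ at $\epsilon=0$. Make $g$ Minkowskian outside a neighborhood of $K$, and solve
$$\Box_gw+G(\cdot,U+w)-G(\cdot,U)=-r$$
with zero Cauchy data at $T=-\tau$. In case (a) this problem is linear. In case (b) it has the solution $w=0$ at $\epsilon=0$. The implicit function theorem in Sobolev spaces and persistence of regularity give a smooth family of smooth solutions for small $\epsilon$ (see [7, Chapter 6] for the Cauchy theory).

By (C) and finite speed of propagation, $w|_S=0$. Thus $U+w$ is the required solution. The inverse in (a) is continuous by the open mapping theorem. ∎

By uniqueness, $\mathcal N(h)=u_h|_{S_{+,\rho}}$ whenever $h\in D(\rho)$ and $u_h$ exists.

## 3. Preliminaries

### 3.1. Light rays and skies

A *ray* is the closure of a maximal null geodesic of $M$. It is a compact segment $\gamma$ with endpoints $e_\pm(\gamma)\in S_\pm$, and we put $t_\pm(\gamma)=T(e_\pm(\gamma))$. Each ray is a graph $X=X(T)$, and the words "before" and "after" refer to $T$. Distinct rays are nowhere tangent, so they meet in a finite set.

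A null geodesic tangent to $S_\pm$ is a generator. Hence rays are transversal to $S_\pm$, and their endpoints depend smoothly on initial conditions.

Call $\eta\in T^*S_-$ *incoming* if $\eta(\nu)<0$. If $\xi$ is one extension of $\eta$ to a covector of $M_{\mathrm e}$, the others are $\xi+c\,dx$, and their squared length is $\langle\xi,\xi\rangle-2c\,\eta(\nu)$. So exactly one extension is null. Its dual vector is future directed and points into $M$, and it generates an affinely parametrized ray $\gamma_\eta$. In this way rays correspond bijectively and smoothly to incoming covectors modulo positive factors.

The *sky* $\Sigma(q)$ of $q\in M$ is the set of rays through $q$. It is a $2$-sphere. A ray of $\Sigma(q)$ is *latest* if it maximizes $t_-$ on $\Sigma(q)$.

We use two facts from causality theory. First, $J^-(q)$ is closed in a globally hyperbolic spacetime [12, Lemma 14.22]. Second, let $Z$ be a point or a spacelike submanifold such that no timelike curve joins $Z$ to $q$. Then every causal curve from $Z$ to $q$ is, up to parametrization, a null geodesic orthogonal to $Z$ [12, Proposition 10.46 and Theorem 10.51].

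**Lemma 3.1.** *Let $\gamma_1$ be a latest ray of $\Sigma(q)$.*

*(a) No other ray of $\Sigma(q)$ meets $\gamma_1$ before $q$, even at $e_-(\gamma_1)$.*

*(b) There is a ray $\gamma_2$ with $\gamma_1\cap\gamma_2=\{q\}$.*

*Proof.* Let $Z$ be the spacelike sphere $S_-\cap\{T=t_-(\gamma_1)\}$. Suppose that a point of $Z$ lies in the open set $I^-(q)$. Move it radially along $S_-$ toward $R$, so that $T$ increases. Since $R\cap J^-(q)=\emptyset$, it reaches a point $p\in S_-$ of $J^-(q)\setminus I^-(q)$ with $T(p)>t_-(\gamma_1)$. A null geodesic joins $p$ to $q$, and it gives a ray of $\Sigma(q)$ with $t_-\ge T(p)$. This contradicts maximality. Hence $Z\cap I^-(q)=\emptyset$.

It follows that every causal curve from $e_-(\gamma_1)$ to $q$ is a null geodesic orthogonal to $Z$. There are two null directions orthogonal to $Z$ at that point. One is $\nu$, whose geodesic runs along $S_-$ to $R$ and cannot reach $q$. So $\gamma_1$ provides the only causal curve from $e_-(\gamma_1)$ to $q$. Another ray of $\Sigma(q)$ meeting $\gamma_1$ before $q$ would provide a second one, by switching rays at the meeting point. This proves (a).

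Let $\sigma$ minimize $t_+$ on $\Sigma(q)$. By the time reverse of (a), no other ray of $\Sigma(q)$ meets $\sigma$ after $q$. If $\sigma\ne\gamma_1$, take $\gamma_2=\sigma$. If $\sigma=\gamma_1$, take any other ray of $\Sigma(q)$. ∎

### 3.2. Gaussian beams

Let $P=\Box_g+V$ with $V\in C^\infty(K)$ real, and extend $\langle\cdot,\cdot\rangle=g$ complex bilinearly. Then
$$P(e^{i\lambda\phi}A)=e^{i\lambda\phi}\big(-\lambda^2\langle\nabla\phi,\nabla\phi\rangle A+i\lambda L_\phi A+PA\big),\qquad L_\phi A=2\langle\nabla\phi,\nabla A\rangle+(\Box_g\phi)A. \tag{3.1}$$
An *amplitude* is a family of smooth functions with an expansion $A\sim\sum_{k\ge0}\lambda^{-k}A_k$ as $\lambda\to\infty$ in every $C^m$ norm. By Borel's lemma, the $A_k$ can be prescribed. The notation $O(\lambda^{-\infty})$ also refers to every $C^m$ norm.

Let $\eta\in T_p^*S_-$ be incoming, with $\gamma_\eta\subset\{|T|<\tau\}$. Choose coordinates $z$ on $S_-$ centered at $p$, and a cutoff $\chi\in C_c^\infty(S_{-,\rho})$ that is supported in the chart and equals $1$ near $p$. Set
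$$f_{\eta,\lambda}(z)=\chi(z)\,e^{i\lambda(\eta\cdot z+i|z|^2)}.$$
This formula does not involve the metric.

**Lemma 3.2.** *The solution of $Pv=0$, $v|_S=f_{\eta,\lambda}$ has the form $v=e^{i\lambda\phi}A+O(\lambda^{-\infty})$, where $A$ is an amplitude supported in a thin tube about $\gamma=\gamma_\eta$. In the tube, $\operatorname{Im}\phi\ge c\operatorname{dist}(\cdot,\gamma)^2$ with $c>0$. On $\gamma$ one has $\phi=0$, $\nabla\phi=\dot\gamma$ and $A_0\ne0$. Moreover,*
$$v(e_+(\gamma))=a_0\Big(1+\lambda^{-1}\Big(a_1+\frac i2\int_\gamma V\,ds\Big)+O(\lambda^{-2})\Big), \tag{3.2}$$
*where $a_0\neq0$ and $a_1$ are independent of $V$.*

*Proof.* This is the classical construction [14], started from $S_-$. By transversality, $z$ extends to coordinates $(s,z)$ near $\gamma$ in which $\gamma(s)=(s,0)$ and $S_-=\{s=0\}$. Then $\dot\gamma^\flat=\zeta(s)\cdot dz$ with $\zeta(0)=\eta$. Since $ds(\dot\gamma)\ne0$, the null covectors $\sigma\,ds+\zeta\cdot dz$ near $\dot\gamma^\flat$ are given by $\sigma+H(s,z,\zeta)=0$, with $H$ real and smooth. The curve $(0,\zeta(s))$ is a Hamiltonian trajectory of $H$ on which $H=0$.

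We solve $\partial_s\phi+H(s,z,\partial_z\phi)=0$ as a formal power series in $z$:
$$\phi=\zeta(s)\cdot z+\tfrac12Q(s)z\cdot z+\cdots,\qquad\phi|_{s=0}=\eta\cdot z+i|z|^2.$$
The equations of orders $0$ and $1$ already hold. Order $2$ is a Riccati equation. Its solution is $Q=WY^{-1}$, where the matrices $(Y,W)$ solve the linearized Hamilton equations with initial value $(I,2iI)$. This flow is real and symplectic, so
$$Y^{t}W-W^{t}Y=0,\qquad Y^*W-W^*Y=4iI .$$
Thus $Y$ is invertible for all $s$, $Q$ is symmetric, and $\operatorname{Im}Q=2(YY^*)^{-1}>0$. The equations of higher order are linear ODEs in $s$.

The transport equations $L_\phi A_0=0$ and $L_\phi A_k=iPA_{k-1}$ are also linear ODEs for the Taylor coefficients in $z$. We solve them with $A_0=1$ and $A_k=0$, $k\ge1$, at $s=0$. Then $\phi$ and $A_0$ are independent of $V$. On $\gamma$ we have $A_0\neq0$ and
$$\frac{d}{ds}\frac{A_1}{A_0}=\frac i2\Big(\frac{\Box_gA_0}{A_0}+V\Big). \tag{3.3}$$

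Sum the series by Borel's lemma and cut $A$ off to a thin tube. Since $|z|^{2N}e^{-c\lambda|z|^2}=O(\lambda^{-N})$, both $P(e^{i\lambda\phi}A)$ and $e^{i\lambda\phi}A|_S-f_{\eta,\lambda}$ are $O(\lambda^{-\infty})$. Proposition 2.1(a) gives the formula for $v$, and integrating (3.3) gives (3.2). ∎

## 4. Nonlinear interaction of Gaussian beams

From now on we assume the hypotheses of Theorem 1.3. Write $(g,F)=(g^{(2)},F^{(2)})$ and $(g',F')=(g^{(1)},F^{(1)})$. A prime always marks an object belonging to $(g',F')$. Every statement below also holds with the two equations exchanged.

Call a real $h\in C_c^\infty(S_{-,\rho})$ *admissible* if $h\in D(\rho)$ and both $u_h$ and $u_h'$ exist. Then $u_h=u_h'$ on $S_{+,\rho}$. The zero function is admissible. By Proposition 2.1(b), if $h$ is admissible and $f_1,f_2\in C_c^\infty(S_{-,\rho})$ are real, then $h+\epsilon_1f_1+\epsilon_2f_2$ is admissible for small $\epsilon$.

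For admissible $h$ we put
$$F_k=\partial_u^kF(\cdot,u_h),\qquad P=\Box_g+F_1 .$$

### 4.1. The first linearization

**Lemma 4.1.** *If $\eta$ is incoming for both metrics, then $e_+(\gamma_\eta)=e_+(\gamma'_\eta)$. If these rays lie in $\{|T|<\tau\}$, then for every admissible $h$,*
$$\int_{\gamma_\eta}\partial_uF(\cdot,u_h)\,ds=\int_{\gamma'_\eta}\partial_uF'(\cdot,u'_h)\,ds. \tag{4.1}$$

*Proof.* Take $\tau$ such that both rays lie in $\{|T|<\tau\}$. Differentiate the equality $u_{h+\epsilon f}=u'_{h+\epsilon f}$ on $S_{+,\rho}$ at $\epsilon=0$. This shows that the solutions of $Pv=0$ and $P'v'=0$ with data $f$ agree on $S_{+,\rho}$. By linearity $f$ may be complex, and we take $f=f_{\eta,\lambda}$.

As $\lambda\to\infty$, $v(e_+(\gamma_\eta))$ tends to $a_0\ne0$, while $v'$ tends to $0$ at every point off $\gamma'_\eta$. So the two exit points coincide. Comparing the expansions (3.2) gives $a_0=a_0'$ and
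$$a_1+\frac i2\int_{\gamma_\eta}F_1\,ds=a_1'+\frac i2\int_{\gamma'_\eta}F_1'\,ds .$$
For $h=0$ both integrals vanish. Hence $a_1=a_1'$, and (4.1) follows. ∎

**Lemma 4.2.** *The two metrics have the same incoming covectors.*

*Proof.* Since $dT(\nu)>0$ and $dT(\nu')>0$, it suffices to show that $\nu$ and $\nu'$ are parallel. If they are not, choose $\eta$ with $\eta(\nu)=-1$ and $\eta(\nu')=0$. For $\delta>0$, the covector $\eta_\delta=\eta-\delta\,dT$ is incoming for both metrics. By Lemma 4.1,
$$t_+(\gamma'_{\eta_\delta})=t_+(\gamma_{\eta_\delta})\longrightarrow t_+(\gamma_\eta)>0\qquad(\delta\to0).$$

On the other hand, any limit of the initial directions of $\gamma'_{\eta_\delta}$ is $g'$-null and $g'$-orthogonal to $\nu'$, so it is the direction of $\nu'$. The corresponding geodesic runs along $S_-$, where $T+|X|=1+2T$, until it reaches $R$. It therefore lies outside $\overline M$ for all small $T>0$. By continuous dependence, $t_+(\gamma'_{\eta_\delta})\to0$, a contradiction. ∎

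Thus $\gamma=\gamma_\eta\mapsto\gamma'=\gamma_\eta'$ is a diffeomorphism between the two spaces of rays, and it preserves both endpoints. We call $\gamma'$ the *partner* of $\gamma$.

### 4.2. Two crossing beams

In (4.1), replace $h$ by $h+\epsilon_1f_1+\epsilon_2f_2$ and apply $\partial_{\epsilon_1}\partial_{\epsilon_2}$ at $\epsilon=0$. The result is
$$\int_{\gamma_\eta}(F_3v_1v_2+F_2w)\,ds=\int_{\gamma'_\eta}(F'_3v'_1v'_2+F'_2w')\,ds, \tag{4.2}$$
where
$$Pv_j=0,\quad v_j|_S=f_j,\qquad\qquad Pw=-F_2v_1v_2,\quad w|_S=0 .$$
Both sides are bilinear in $(f_1,f_2)$, so (4.2) also holds for complex data.

Let $\gamma_j=\gamma_{\eta_j}$, $j=1,2$, be rays in $\{|T|<\tau\}$ with no common endpoint. Then $\gamma_1\cap\gamma_2$ is a finite, possibly empty, subset of $M$. Take
$$f_1=f_{\eta_1,\lambda},\qquad f_2=\overline{f_{\eta_2,\lambda}}, \tag{4.3}$$
and put $\Phi=\phi_1-\overline{\phi_2}$, where $\phi_j$ is the phase of the beam along $\gamma_j$.

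**Lemma 4.3.** *For every sufficiently small neighborhood $\mathcal O$ of $\gamma_1\cap\gamma_2$, there are amplitudes $B$ and $C$ supported in $\mathcal O$ such that, on $K$,*
$$v_1v_2=e^{i\lambda\Phi}B+O(\lambda^{-\infty}),\qquad w=\lambda^{-2}e^{i\lambda\Phi}C+O(\lambda^{-\infty}).$$
*On $\gamma_1\cap\gamma_2$ one has $B_0\ne0$ and $C_0=F_2B_0/\langle\nabla\Phi,\nabla\Phi\rangle$.*

*Proof.* The statements about $v_1v_2$ follow from Lemma 3.2. Indeed, $\operatorname{Im}\Phi=\operatorname{Im}\phi_1+\operatorname{Im}\phi_2$ is positive off $\gamma_1\cap\gamma_2$, so inserting a cutoff costs only $O(\lambda^{-\infty})$.

At each point of $\gamma_1\cap\gamma_2$, the null vectors $\dot\gamma_1$ and $\dot\gamma_2$ are not parallel, and therefore
$$\langle\nabla\Phi,\nabla\Phi\rangle=-2\langle\dot\gamma_1,\dot\gamma_2\rangle\neq0 .$$
We may assume that $\mathcal O$ lies in the interior of $K$ and that $\langle\nabla\Phi,\nabla\Phi\rangle\ne0$ on $\mathcal O$. Define $C_k$ by
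$$\langle\nabla\Phi,\nabla\Phi\rangle\,C_k=F_2B_k+iL_\Phi C_{k-1}+PC_{k-2},\qquad C_{-1}=C_{-2}=0 .$$
By (3.1), $P(\lambda^{-2}e^{i\lambda\Phi}C)=-F_2v_1v_2+O(\lambda^{-\infty})$. Since $C$ vanishes on $S$, Proposition 2.1(a) gives the formula for $w$. ∎

### 4.3. Detection of triple intersections

**Proposition 4.4.** *Let $\gamma_0,\gamma_1,\gamma_2$ be distinct rays such that $\gamma_0\cap\gamma_1\cap\gamma_2$ is a single point and $\gamma_1,\gamma_2$ have no common endpoint. Then $\gamma_0'\cap\gamma_1'\cap\gamma_2'\neq\emptyset$.*

*Proof.* Let $q\in M$ be the common point, and suppose that $\gamma_0'\cap\gamma_1'\cap\gamma_2'=\emptyset$. Fix $\tau$ such that all six rays lie in $\{|T|<\tau\}$.

*Step 1: the point $q$ may be moved slightly.* Extend the three tangent vectors at $q$ to null vector fields near $q$. This gives three rays through each nearby point, depending smoothly on that point. By continuity and compactness, all our assumptions persist, including the disjointness of the three partners.

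Only the uniqueness of the common point needs comment. Any common point of the perturbed rays is close to $q$. Write the rays as graphs $X=X_j(T)$. Some component of $X_1-X_2$ has nonzero derivative on a fixed interval about $T(q)$, and this remains true after the perturbation. So there is at most one common point near $q$.

*Step 2: choice of $h$.* By Step 1 and the hypothesis on $F$, we may assume that $\partial_u^2F(q,\cdot)$ does not vanish identically on any neighborhood of $0$. Apply Lemma 3.2 to $\gamma_0$ with $V=0$ and a large fixed $\lambda$, and take the real or imaginary part. This gives a real $f\in C_c^\infty(S_{-,\rho})$ with $\partial_\epsilon u_{\epsilon f}(q)|_{\epsilon=0}\neq0$. The values $u_{\epsilon f}(q)$ for small $\epsilon$ therefore fill a neighborhood of $0$. Fix an admissible $h=\epsilon f$ with $F_2(q)\neq0$.

The boundary of the open set $\{F_3\ne0\}$ is nowhere dense. After moving $q$ once more, with $h$ fixed, we are in one of two cases:

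- (i) $F_3(q)\neq0$;
- (ii) $F_3=0$ near $q$, and $F_2(q)\neq0$.

*Step 3: comparison of the two sides of (4.2).* Write $\gamma_j=\gamma_{\eta_j}$. At $q$, the numbers $\langle\dot\gamma_1,\dot\gamma_0\rangle$ and $\langle\dot\gamma_2,\dot\gamma_0\rangle$ are both negative. Multiply $\eta_2$ by a positive constant to make them equal. We use (4.2) with $\eta=\eta_0$ and the data (4.3).

The rays $\gamma_1'$ and $\gamma_2'$ have no common endpoint, and $\gamma_0'$ avoids a neighborhood of $\gamma_1'\cap\gamma_2'$. By Lemma 4.3, the right side of (4.2) is $O(\lambda^{-\infty})$.

By the same lemma, the left side is
$$I(\lambda)=\int_{\gamma_0}e^{i\lambda\Phi}\big(F_3B+\lambda^{-2}F_2C\big)\,ds+O(\lambda^{-\infty}).$$
Since $\gamma_0$ meets $\gamma_1\cap\gamma_2$ only at $q=\gamma_0(s_0)$, the integrand is supported as close to $s_0$ as we wish. The function $\Phi\circ\gamma_0$ vanishes at $s_0$, and so does its derivative $\langle\dot\gamma_1-\dot\gamma_2,\dot\gamma_0\rangle$. Its imaginary part is at least $c(s-s_0)^2$, because $\gamma_0$ is not tangent to $\gamma_1$. Hence
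$$\Phi(\gamma_0(s))=\mu(s-s_0)^2+O(|s-s_0|^3),\qquad\operatorname{Im}\mu>0 .$$

Substitute $s=s_0+\lambda^{-1/2}t$ and apply dominated convergence. With $c_\mu=\int_{\mathbb R}e^{i\mu t^2}dt\neq0$, we obtain
$$\lambda^{1/2}I(\lambda)\to c_\mu F_3(q)B_0(q)\quad\text{in case (i)},$$
$$\lambda^{5/2}I(\lambda)\to\frac{c_\mu F_2(q)^2B_0(q)}{\langle\nabla\Phi,\nabla\Phi\rangle(q)}\quad\text{in case (ii)}.$$
Both limits are nonzero, which contradicts (4.2). ∎

## 5. Reconstruction of the skies and the metric

### 5.1. The skies

**Proposition 5.1.** *For each $q\in M$ there is a unique $q'\in M$ such that $\{\gamma':\gamma\in\Sigma(q)\}=\Sigma'(q')$.*

*Proof.* Let $\gamma_1$ be a latest ray of $\Sigma(q)$. By Lemma 3.1(b), choose $\gamma_2$ with $\gamma_1\cap\gamma_2=\{q\}$. These two rays have no common endpoint, and hence neither do their partners. Proposition 4.4, applied with any third ray through $q$, shows that the finite set $\gamma_1'\cap\gamma_2'\subset M$ is nonempty. Let $q'$ be its last point. We claim that
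$$\gamma_1'\cap\gamma_2'=\{q'\}. \tag{5.1}$$

Suppose that $\gamma_1'$ and $\gamma_2'$ also meet before $q'$. By Lemma 3.1(a), neither is a latest ray of $\Sigma'(q')$. Let $\gamma_0'$ be a latest ray of $\Sigma'(q')$, and let $\gamma_0$ be the ray whose partner it is. Then $\gamma_0'$ differs from $\gamma_1'$ and $\gamma_2'$, and
$$t_-(\gamma_0)=t_-(\gamma_0')>t_-(\gamma_1')=t_-(\gamma_1).$$
By Lemma 3.1(a) again, $\gamma_0'$ does not meet $\gamma_1'$ before $q'$. Thus $\gamma_0'\cap\gamma_1'\cap\gamma_2'=\{q'\}$. Proposition 4.4, with the two equations exchanged, shows that $\gamma_0$ meets $\gamma_1\cap\gamma_2=\{q\}$. So $\gamma_0\in\Sigma(q)$, contrary to the maximality of $t_-(\gamma_1)$. This proves (5.1).

Now let $\gamma$ be any ray other than $\gamma_1$ and $\gamma_2$. By (5.1) and Proposition 4.4, used in both directions, $q\in\gamma$ if and only if $q'\in\gamma'$. This is the asserted equality. The point $q'$ is unique by (5.1). ∎

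### 5.2. Proof of Theorems 1.2 and 1.3

Define $\Psi(q)=q'$, so that
$$q\in\gamma\iff\Psi(q)\in\gamma'. \tag{5.2}$$
By Lemma 3.1(b), a point is determined by its sky. Hence the map obtained by exchanging the two equations is the inverse of $\Psi$.

*Smooth structure.* Fix $q$, and let $\gamma_1,\gamma_2$ be as in (5.1). As in Step 1 above, include them in smooth families $\gamma_j(p)\in\Sigma(p)$ for $p$ near $q$. Their partners are graphs $X=X_j(T,p)$ with $X_j$ smooth, and both contain $\Psi(p)$. By (5.1) and compactness, $\Psi(p)\to\Psi(q)$ as $p\to q$.

The rays $\gamma_1'$ and $\gamma_2'$ are not tangent at $\Psi(q)$, so some component of $X_1-X_2$ has nonzero $T$-derivative there. That component vanishes at $(T(\Psi(p)),p)$. By the implicit function theorem, $T(\Psi(p))$ is smooth in $p$ near $q$, and therefore so is $\Psi(p)$. The same argument applies to $\Psi^{-1}$. Thus $\Psi$ is a diffeomorphism.

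*Conformal structure.* By (5.2), $\Psi$ maps null geodesics of $g$ into null geodesics of $g'$. At each point, the quadratic form $\Psi^*g'$ therefore vanishes on the null cone of $g$, and so it is a multiple of $g$. The factor is smooth, and it is positive because both forms have signature $(-,+,+,+)$. Hence $\Psi^*g^{(1)}=e^{2\omega}g^{(2)}$ with $\omega\in C^\infty(M)$.

This proves Theorem 1.3. Condition (1.2) implies its hypothesis on $F$, so Theorem 1.2 follows. ∎
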